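\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\hom}{\multimap}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ten}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Chu}{\mathsf{Chu}}
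\newcommand{\Mod}{\mathsf{Mod}}
\DeclareMathOperator*{\colim}{colim}

\title{$\infty$-Conservativity and the Stable Homotopy of Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the universal functor from any closed symmetric monoidal $\infty$-category to a $\ast$-autonomous one is fully faithful. Thus classical multiplicative linear logic is conservative over its intuitionistic version in every dimension.

This holds even though adding negation creates all the stable homotopy groups of spheres. We show that the space of proofs of the sequent with $n$ copies of $\bot\ten\bot$ and $n+1$ copies of $\one$ is an explicit finite complex of dimension $n-1$, and that it is an $(n-1)$-skeleton of the infinite loop space $\Omega^{\infty+1}\Sph$. The known parity invariant of proof nets with units is the first stable stem. Both results rest on a Chu construction for $\infty$-categories; the second also uses a stability theorem with optimal range.
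\end{abstract}

\section{Introduction}

An involutive negation can be added to a closed symmetric monoidal category without changing it. Schellinx~\cite{Sch91} proved this for provability. Shulman~\cite{Shu20} proved it for proofs: the universal functor into a $\ast$-autonomous category is fully faithful. One may therefore calculate with $A\hom B$ as though it were $(A\ten B^*)^*$, and the result depends on no choices.

Many closed categories in use, such as spectra and derived categories, are $\infty$-categories, and models of linear logic of this kind are studied in~\cite{HM25}. Here an equation between proofs becomes a path. Each sequent then has a \emph{space} of proofs, namely a mapping space in a free $\ast$-autonomous $\infty$-category. For the cartesian type theories treated in~\cite{FS20,Uem22} the analogous spaces are discrete, so that ordinary syntax loses nothing. For linear logic there are two questions to answer. Is negation still conservative, and what higher homotopy does it create?

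The answer to the first question is yes. The universal functor from any closed symmetric monoidal $\infty$-category to a $\ast$-autonomous one induces equivalences on all mapping spaces (Theorem~\ref{thm:cons}). It may also be required to preserve any set of nonempty limits and colimits. Passing to homotopy categories recovers Shulman's theorem on closed categories.

The answer to the second question is the stable homotopy of spheres. Let $X_n$ be the space of proofs of
\[
\vdash \underbrace{\bot\ten\bot,\ \dots,\ \bot\ten\bot}_{n},\ \underbrace{\one,\ \dots,\ \one}_{n+1}.
\]
For $n\ge 1$ we show that $X_n$ is a finite complex of dimension $n-1$, with a canonical $(n-1)$-connected map to $\Omega^{\infty+1}\Sph$, where $\Sph$ is the sphere spectrum (Theorem~\ref{thm:main}). In particular,
\[
\pi_i(X_n)\cong \pi_{i+1}^s \qquad\text{for } 0\le i\le n-2.
\]
These spaces occur as retracts in the $\ast$-autonomous envelope of every closed category. So the envelope is never an $m$-category for finite $m$, even if we start with an ordinary category. Conservativity says that none of this homotopy is visible from the original objects.

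The units have been the main obstacle to coherence since Kelly and Mac Lane~\cite{KM71}; see~\cite{DRS26} for a recent coherence theorem without them. Equality of proofs with units is described by rewiring of proof nets~\cite{BCST96,Hug12}, and Heijltjes and Houston~\cite{HH16} showed that it is PSPACE-complete. Their argument uses a parity invariant of proofs. They also display the 24 nets for our sequent with $n=2$, an example from~\cite{SL04}, which form two cycles under rewiring. Our theorem places these observations at the start of an infinite sequence. The parity is $\pi_1^s=\mathbb{Z}/2$. The space $X_2$ consists of two circles, each of which generates $\pi_2^s=\mathbb{Z}/2$. The next obstruction to coherence is $\pi_3^s=\mathbb{Z}/24$, and every later stem follows it.

Our proof of conservativity follows the plan of~\cite{Shu20}, which combines Hyland's envelope~\cite{Hyl02}, double gluing~\cite{HS03}, and Lafont's method~\cite{Laf88}. The constructions there are given by formulas on polycategories, which do not supply higher coherences. We replace polycategories by a free graded algebra (\S\ref{sec:duals}), obtain the Chu construction from a category of modules (\S\ref{sec:chu}), and find the gluing category inside a Chu construction (\S\ref{sec:gluing}). A second application of the same gluing identifies $X_n$ with a complex of forests (\S\S\ref{sec:strings}--\ref{sec:proofs}). We then show that the colimit of the $X_n$ computes the effect of inverting $\bot$ (\S\ref{sec:invert}), and that $X_n\to X_{n+1}$ is $(n-1)$-connected (\S\ref{sec:stability}). As in Volodin's model of algebraic $K$-theory~\cite{Vol71}, no plus construction is needed.

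\section{Adding Duals to Closed Categories}\label{sec:duals}

From now on \textbf{category} means $\infty$-category, \textbf{monoidal} means symmetric monoidal, and monoidal functors are strong. Our references for the foundations are~\cite{Lur09,Lur17}. A monoidal category is \textbf{closed} if it has all internal-homs $A\hom B$, and a \textbf{closed functor} is a monoidal functor preserving them.

A \textbf{$\ast$-autonomous category} is a closed category with an object $\bot$ such that every $A\to A^{**}$ is invertible, where $A^*=A\hom\bot$. A \textbf{$\ast$-autonomous functor} is a closed functor $F$ with an equivalence $F\bot\simeq\bot$. Since $A\hom B\simeq(A\ten B^*)^*$, it is enough for a monoidal $F$ to preserve $\bot$ and duals.

We write $\cP(\cC)$ for presheaves of spaces with Day convolution. The Yoneda embedding $y$ is monoidal and preserves all internal-homs that exist. We use Day's reflection theorem~\cite{Day72} in the following form (see~\cite[2.2.1.9]{Lur17}). An accessible reflective subcategory of $\cP(\cC)$ that is stable under the operations $F\mapsto F(A\ten-)$ is closed, its reflector is monoidal, and its inclusion preserves internal-homs.

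\begin{lem}\label{lem:exist}
The forgetful functor from small $\ast$-autonomous categories to small closed categories has a left adjoint.
\end{lem}
\begin{proof}
Consider the presentable category of pairs $(\cC,E)$, where $\cC$ is monoidal and $E$ is a space mapping to the space of tuples $(A,B,H,\,H\ten A\to B)$ in $\cC$. Closed categories and closed functors form the full subcategory defined by two conditions. First, $E$ maps by an equivalence to the space of pairs $(A,B)$. Second, for every point of $E$ and every $X$, the map $\cC(X,H)\to\cC(X\ten A,B)$ is invertible.

Each condition asserts the invertibility of a map between two space-valued functors that preserve limits and filtered colimits. So this subcategory is presentable, and closed under limits and filtered colimits. After adding an object $\bot$ to the data, reflexivity of all objects is another condition of the same kind. Now apply the adjoint functor theorem.
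\end{proof}

We call the value of this adjoint at $\cC$ the \textbf{envelope} of $\cC$. The terminal category is also the initial closed category. Its envelope $\cD_0$ is therefore the initial $\ast$-autonomous category, and is a retract of every other envelope.

For monoidal $\cC$, the category $\cP(\cC)$ is the $\cC\op$-module coinduced from the category of spaces, with $A$ acting by $F\mapsto F(A\ten-)$. If $\cC$ is closed, the representables form a submodule. Taking opposites makes $\cC\op$ a $\cC$-module. Writing $\ov B$ for the object $B$ regarded in $\cC\op$, the action is
\[
A\ten\ov B=\ov{A\hom B}.
\]
Let $\cS(\cC)$ be the free commutative $\cC$-algebra on this module, formed in the cartesian monoidal category of categories. It is a disjoint union of symmetric powers $\cS_n$, with $\cS_0=\cC$ and $\cS_1=\cC\op$, and its tensor product adds degrees. Put $o=\ov\one$.

\begin{thm}\label{thm:duals}
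Let $\cC$ be closed.
\begin{enumerate}
\item The inclusion $\cC\to\cS(\cC)$ preserves internal-homs. For $A,B\in\cC$ we have $\ov B=B\hom o$, and the canonical map $A\ten(B\hom o)\to(A\hom B)\hom o$ is invertible.
\item Every closed functor $\Phi$ from $\cC$ to a $\ast$-autonomous category $\cD$ extends to a monoidal functor $\ph:\cS(\cC)\to\cD$ that takes $o$ to $\bot$ and preserves each $B\hom o$.
\end{enumerate}
\end{thm}
\begin{proof}
There are no morphisms between different degrees, so each universal property need only be tested in one degree. This gives the first claim. The name $\one\to B\hom B$ of the identity is a morphism $B\ten\ov B\to o$. It is universal because $\cC(B,X)\simeq\cC(\one,B\hom X)$. The canonical map in (i) classifies the name of the evaluation $(A\hom B)\ten A\to B$, so it is the identity of $\ov{A\hom B}$.

For (ii), restriction $\Phi^*:\cP(\cD)\to\cP(\cC)$ is $\cC\op$-linear. Hence the comma category of triples $(B,Y,\,yB\to\Phi^*yY)$ is a $\cC\op$-module. Since $\Phi$ is closed, the triples for which $\Phi B\to Y$ is invertible form a submodule, and this projects to $\cC$ by an equivalence. Thus $\Phi\op$ is $\cC$-linear.

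The $\cD$-linear functor $\cD\to\cD\op$ sending $A$ to $A\ten\ov\bot=\ov{A^*}$ is an equivalence. So we have a $\cC$-linear functor $\cC\op\to\cD\op\simeq\cD$ taking $o$ to $\bot$, and it induces $\ph$. Finally, $\Phi\op$ takes the universal map $B\ten\ov B\to\ov\one$ to the corresponding map for $\Phi B$, and an equivalence of modules preserves its universal property.
\end{proof}

\section{The Chu Construction}\label{sec:chu}

An object of the Chu construction~\cite{Bar79} is a pairing $A^+\ten A^-\to k$. To make its tensor product coherent, we regard a pairing as a module over a square-zero algebra. For ordinary categories, a description by modules goes back to Barr~\cite{Bar96}.

\begin{thm}\label{thm:chu}
Let $\cV$ be a closed category with pullbacks, and let $k\in\cV$. There is a $\ast$-autonomous category $\Chu(\cV,k)$ with a monoidal functor $(-)^+$ to $\cV$ such that $\bot^+=k$. Writing $A^-=(A^*)^+$, it has the following properties.
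\begin{enumerate}
\item The functor $(-)^+$ has a fully faithful monoidal left adjoint $\iota$. Consequently $(\iota X\hom B)^+\simeq X\hom B^+$ and $(\iota X)^-\simeq X\hom k$.
\item A morphism is invertible if $(-)^+$ and $(-)^-$ invert it. A cone is a limit if $(-)^+$ takes it to a limit and $(-)^-$ takes it to a colimit.
\item Applying $(-)^-$ to the tensor products of the counits $\iota A^+\to A$ and $\iota B^+\to B$ gives a pullback
\[
(A\ten B)^-\simeq(A^+\hom B^-)\times_{(A^+\ten B^+)\hom k}(B^+\hom A^-).
\]
\end{enumerate}
\end{thm}
\begin{proof}
By enlarging the universe we may treat $\cV$ as small. Let $\cW\subseteq\cP(\cS(\cV))$ consist of the presheaves that are terminal in degrees $\ge2$ and take pushouts in $\cS_1=\cV\op$ to pullbacks. The reflection theorem applies, because $A\hom-$ preserves pullbacks.

We have $\cW=\cW_0\times\cW_1$, with $\cW_0=\cP(\cV)$. The embedding $\cV\op\to\cW_1$ preserves pushouts, and the tensor product of two objects of $\cW_1$ is initial. The projection to $\cW_0$ is monoidal, by the reflection theorem again.

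Let $T$ be the free commutative algebra on $\ov k$ in $\cW$, so that $T=\one\sqcup\ov k$. Its modules form a presentable closed category $\Mod_T$. Restricting the action to $\ov k$ defines a functor from $\Mod_T$ to the category of triples
\[
(Z_0\in\cW_0,\quad Z_1\in\cW_1,\quad Z_0\ten\ov k\to Z_1).
\]
Both categories are monadic over $\cW$, and this functor preserves the free objects $(Z_0,\,Z_1\sqcup(Z_0\ten\ov k))$. So it is an equivalence~\cite[4.7.3.16]{Lur17}.

Define $\Chu(\cV,k)$ to be the full subcategory of triples of the form $(A^+,\ov{A^-})$ with $A^+,A^-\in\cV$. The structure map is then a morphism $A^-\to A^+\hom k$, and
\begin{equation}\label{eq:chu}
\Chu(A,B)\simeq\cV(A^+,B^+)\times_{\cV(B^-,\,A^+\hom k)}\cV(B^-,A^-).
\end{equation}
This gives (ii), once we have checked that this $A^-$ agrees with $(A^*)^+$. The functor $(-)^+$ is monoidal because the projection to $\cW_0$ takes $T$ to $\one$. Its left adjoint $\iota$ is the free module functor, which gives (i). Moreover, $\iota X\ten B$ has components $X\ten B^+$ and $\ov{X\hom B^-}$.

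The counit $\iota A^+\to A$ is a cobase change of a map between modules concentrated in degree one. Such modules are free, so tensoring with them inverts $\iota B^+\to B$. It follows that $A\ten B$ is the pushout of
\[
\iota A^+\ten B\longleftarrow\iota A^+\ten\iota B^+\longrightarrow A\ten\iota B^+.
\]
Pushouts of modules are computed componentwise. Hence $\Chu(\cV,k)$ is closed under tensor products, and (iii) holds.

Let $\bot$ have components $k$ and $\ov\one$, with the evident pairing. By~\eqref{eq:chu}, taking degree-one components gives an equivalence $\Chu(C,\bot)\simeq\cV(\one,C^-)$. Let $B^*$ be the internal-hom $B\hom\bot$ in $\Mod_T$. Testing on free modules shows that its two components are the presheaves
\[
X\mapsto\Mod_T(\iota X\ten B,\bot)\simeq\cV(X,B^-),
\qquad
\ov Y\mapsto\cW(B^+\ten\ov Y,\ov\one)\simeq\cV(B^+,Y).
\]
So $B^*$ lies in $\Chu(\cV,k)$, with $(B^*)^+\simeq B^-$ and $(B^*)^-\simeq B^+$ naturally in $B$.

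It remains to show that $\eta_B:B\to B^{**}$ is invertible. By the first formula applied to $B^*$, the map $\eta_B^+:B^+\to(B^{**})^+\simeq(B^*)^-$ is named by the degree-one component of
\[
\iota B^+\ten B^*\to B\ten B^*\to\bot.
\]
This component is also the universal element in the second formula. Thus $\eta_B^+$ is invertible for every $B$. The triangle identity $(\eta_B)^*\circ\eta_{B^*}\simeq\id$ now shows that $\eta_B^-$ is invertible too. Hence all objects are reflexive, and $(A\ten B^*)^*$ is an internal-hom from $A$ to $B$.
\end{proof}

\section{Gluing}\label{sec:gluing}

To use the universal property of an envelope $\cD$, we need a $\ast$-autonomous category that maps to $\cD$. We first form an Artin gluing over $\cP(\cD)$. Inside its Chu construction, we then keep the pairings that become perfect in $\cD$.

\begin{thm}\label{thm:gluing}
Let $\ph:\cS\to\cD$ be a monoidal functor between small categories, with $\cD$ $\ast$-autonomous, and let $o\in\cS$ satisfy $\ph o\simeq\bot$. Then there are:
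\begin{enumerate}
\item a complete closed category $\cV$ and a fully faithful monoidal functor $j:\cS\to\cV$, which preserves every internal-hom and limit that $\ph$ preserves;
\item a small full $\ast$-autonomous subcategory $\cG\subseteq\Chu(\cV,jo)$ containing the image of $\Xi=\iota j$;
\item a $\ast$-autonomous functor $U:\cG\to\cD$ with $U\Xi\simeq\ph$ as monoidal functors.
\end{enumerate}
\end{thm}
\begin{proof}
Left Kan extension $\ph_!:\cP(\cS)\to\cP(\cD)$ is monoidal. Let $\cV$ be the category of triples $(X,Y,\,\ph_!X\to Y)$, with projections $p$ to $\cP(\cS)$ and $q$ to $\cP(\cD)$. It is presentable, with componentwise tensor products and colimits, so it is closed and complete.

The functor $q$ has the left adjoint $Y\mapsto(\emptyset,Y)$, and $(\emptyset,Y)\ten Z\simeq(\emptyset,Y\ten qZ)$. Therefore $q$ preserves limits and internal-homs. The functor $p$ has the fully faithful monoidal left adjoint $X\mapsto(X,\ph_!X)$, whose composite with $y$ we call $j$. Therefore $p$ preserves limits, and also internal-homs out of the objects $jA$. Since $p$ and $q$ are jointly conservative, with $pj=y$ and $qj=y\ph$, we obtain (i).

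Put $k=jo$ and $UA=q(A^+)$. Let $\cG$ consist of those $A$ for which $UA$ is representable and $q$ inverts $A^-\to A^+\hom k$. Equivalently, $UA$ lies in $\cD$ and $U$ preserves the dual of $A$. This includes $\one$ and the image of $\Xi$, by Theorem~\ref{thm:chu}(i).

A pairing into $\bot$ in $\cD$ that exhibits one object as the dual of the other does so in both directions. Thus $\cG$ is closed under duals. If $A,B\in\cG$, then $q$ preserves the pullback in Theorem~\ref{thm:chu}(iii) and inverts both maps into its corner. It therefore inverts $(A\ten B)^-\to(A^+\ten B^+)\hom k$, so $A\ten B\in\cG$.

Hence $\cG$ is $\ast$-autonomous, and the monoidal functor $U:\cG\to\cD$ preserves $\bot$ and duals. To make $\cG$ small, pass to the full subcategory generated by the image of $\Xi$ under tensor products and duals.
\end{proof}

\section{$\infty$-Conservativity}\label{sec:cons}

\begin{thm}\label{thm:cons}
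The universal functor $\Phi:\cC\to\cD$ from a small closed category to a $\ast$-autonomous category is fully faithful.
\end{thm}
\begin{proof}
Extend $\Phi$ to $\ph:\cS(\cC)\to\cD$ by Theorem~\ref{thm:duals}, and apply Theorem~\ref{thm:gluing}. We claim that the restriction $\Xi:\cC\to\cG$ is closed. Consider the comparison map
\[
\Xi(A\hom B)\longrightarrow\Xi A\hom\Xi B.
\]
Its positive part is $j(A\hom B)\to jA\hom jB$, which is invertible. The dual of its codomain is $\Xi A\ten(\Xi B)^*$, so its negative part is the canonical map
\[
jA\ten(jB\hom jo)\longrightarrow j(A\hom B)\hom jo.
\]
Since $j$ preserves the internal-homs into $o$, this is the image of the invertible map in Theorem~\ref{thm:duals}(i). The claim follows from Theorem~\ref{thm:chu}(ii).

Universality now gives $\Xi':\cD\to\cG$ with $\Xi'\Phi\simeq\Xi$ and $U\Xi'\simeq\id$. In the sequence
\[
\cC(A,B)\xrightarrow{\Phi}\cD(\Phi A,\Phi B)\xrightarrow{\Xi'}\cG(\Xi A,\Xi B)\xrightarrow{U}\cD(\Phi A,\Phi B),
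\]
both composites of two consecutive maps are invertible. So all three maps are invertible.
\end{proof}

For an ordinary category $\cC$, the homotopy category of $\cD$ is its envelope among ordinary categories. Theorem~\ref{thm:cons} thus contains the corresponding theorem of~\cite{Shu20}. As there, we can also preserve limits and colimits, by restricting the presheaves.

\begin{thm}\label{thm:limits}
Let $\mathcal K$ be a set of limit cones and colimit cocones on nonempty diagrams in $\cC$. Then the universal closed functor from $\cC$ to a $\ast$-autonomous category that preserves $\mathcal K$ is fully faithful.
\end{thm}
\begin{proof}
This functor exists as in Lemma~\ref{lem:exist}. Regard the colimits as cocones in $\cS_0$ and the limits as cocones in $\cS_1$, so that $\ph$ takes all of them to colimits. In the proof of Theorem~\ref{thm:gluing}, replace $\cP(\cS(\cC))$ by the presheaves that send these cocones, tensored with any object, to limits. Treat $\cP(\cD)$ in the same way, and follow $\ph_!$ and $y$ by the reflectors.

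All representables on $\cD$ satisfy the new condition. So do the representables on $\cS(\cC)$ of degree $0$ or $1$. In their own degree this holds because $X\ten-$ preserves colimits, $X\hom-$ preserves limits, and $-\hom X$ takes colimits to limits. In other degrees it holds because a nonempty diagram of empty spaces has empty limit.

Thus $j$ retains its properties on $\cS_0\sqcup\cS_1$, which is all we used, and it now takes the chosen cocones to colimits. Then $\Xi$ preserves the colimits in $\mathcal K$ since $\iota$ is a left adjoint. It preserves the limits by Theorem~\ref{thm:chu}(ii), since $(\Xi A)^-\simeq j\ov A$. We conclude as before.
\end{proof}

\section{String Diagrams}\label{sec:strings}

We turn to the mapping spaces of $\cD_0$. These will be compared with those of a monoidal category given by generators, so we must first know that string diagrams~\cite{JS91} remain valid in higher dimensions. The use of connected diagrams in the proof is in the spirit of~\cite{BS22}.

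\begin{lem}\label{lem:strings}
Suppose given a set of generating objects and a set of generating morphisms between lists of them, each with at least one input. Then the free monoidal category on these data is the ordinary category of string diagrams.
\end{lem}
\begin{proof}
The Rezk nerve~\cite{Rez01} embeds monoidal categories fully in simplicial $E_\infty$-spaces. Let $N$ be the nerve of the ordinary category of string diagrams. Every node of a diagram can be reached from an input, so no nontrivial automorphism fixes the boundary. Hence $N_m$ is the groupoid of diagrams with unordered boundary, equipped with a \emph{layering}: an order-preserving map from the nodes to $\{1,\dots,m\}$. This is the free $E_\infty$-space on the groupoid of connected layered diagrams.

Let $N^k\subseteq N$ be generated by the connected diagrams with at most $k$ nodes. Then $N^0$ is constant and free on the generating objects. For a connected diagram $G$ with $k\ge1$ nodes, let $Q_G$ be the nerve of the poset of down-closed sets of nodes. Let $\partial Q_G$ consist of the chains that omit the bottom or the top. A chain $J_0\subseteq\dots\subseteq J_m$ cuts out a layered diagram with nodes $J_m\setminus J_0$, and the chains outside $\partial Q_G$ are exactly the layerings of $G$. Thus $N^{k-1}\to N^k$ is a cobase change of the map of free simplicial $E_\infty$-spaces on
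\[
\colim_G\partial Q_G\longrightarrow\colim_G Q_G,
\]
where $G$ ranges over the groupoid of such diagrams. For $k=1$ this adjoins the generating morphisms. It suffices to show that $\partial Q_G\to Q_G$ is a categorical equivalence when $k\ge2$.

Let $P$ be the nerve of the poset of nonempty proper down-sets. The map in question is
\[
(\Delta^0\star P)\cup_P(P\star\Delta^0)\longrightarrow\Delta^0\star P\star\Delta^0.
\]
Such a map is a categorical equivalence when $P$ is a simplex. Both sides preserve colimits of simplicial spaces indexed by weakly contractible categories. Writing $P$ as the colimit of its simplices, we see that the map is a categorical equivalence whenever $P$ is weakly contractible.

Since $G$ is connected and $k\ge2$, its set $M$ of minimal nodes is proper. The inclusions $J\supseteq J\cap M\subseteq M$ then contract $P$.
\end{proof}

\section{Spaces of Proofs}\label{sec:proofs}

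\begin{defn}
Given objects $L$ and $x$ of a monoidal category, a \textbf{link} from $L$ to $x$ consists of morphisms $l,r:L\ten x\to\one$ and a path $\mu$ between the two morphisms $L\ten x\ten x\to x$ given by
\[
(w,a,b)\mapsto l(w,a)\cdot b\qquad\text{and}\qquad(w,a,b)\mapsto r(w,b)\cdot a.
\]
Let $\cR$ be the monoidal category freely generated by two objects $L,x$ and a link.
\end{defn}

In a $\ast$-autonomous category we have $\one\simeq\bot\hom\bot$. So for $x=\bot$, each of $l$ and $r$ is equivalent to the morphism $L\ten\bot\ten\bot\to\bot$ that it induces. A link from $L$ to $\bot$ is therefore the same as a morphism from $L$ to
\[
\Lambda=(\bot\ten\bot)^*\simeq\bot\hom\one.
\]
Thus $\Lambda$ carries a \textbf{universal link}, which defines a monoidal functor $\ph:\cR\to\cD_0$. The space of proofs from the introduction is
\[
X_n=\cD_0(\Lambda^{\ten n}\ten\bot^{\ten(n+1)},\bot).
\]

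Let $E$ and $V$ be disjoint finite sets, whose elements we call \textbf{connectors} and \textbf{tokens}. A \textbf{term} is either a token or an expression $\mu_w^s(t,t')$, where $w$ is a connector, $0<s<1$, and $t,t'$ are terms. A \textbf{scalar} is an expression $l_w(t)$ or $r_w(t)$.

\begin{defn}
A point of $T^p(E,V)$ is a list of terms $t_1,\dots,t_p$ together with a finite set of scalars, in which every connector and every token occurs exactly once. Varying the parameters $s$ gives an open cube, whose faces are attached by two rules:
\begin{itemize}
\item a subterm $\mu^0_w(t,t')$ is replaced by $t'$, and the scalar $l_w(t)$ is added;
\item a subterm $\mu^1_w(t,t')$ is replaced by $t$, and the scalar $r_w(t')$ is added.
\end{itemize}
\end{defn}

We refer to either rule as a \textbf{cut}. The space $T^p(E,V)$ is a finite regular cell complex, and is empty unless $|V|=|E|+p$. For each connector $w$ it has an involution, the \textbf{flip}, which exchanges $l_w$ with $r_w$ and $\mu_w^s(t,t')$ with $\mu_w^{1-s}(t',t)$.

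\begin{lem}\label{lem:forests}
There are equivalences $\cR(L^{\ten E}\ten x^{\ten V},x^{\ten p})\simeq T^p(E,V)$, under which the tensor product is juxtaposition.
\end{lem}
\begin{proof}
Freely adjoining a space of morphisms $L\ten x\ten x\to x$ is a colimit-preserving functor of that space. Write the interval $\Delta^1$ indexing $\mu$ as the colimit of its sets of simplices. Then $\cR$ becomes the colimit of a simplicial monoidal category $\cR_\bullet$. Here $\cR_m$ is free on $l$, $r$, and a morphism $\mu^\alpha:L\ten x\ten x\to x$ for each nonconstant monotone $\alpha:[m]\to[1]$. Simplicial operators act on the labels $\alpha$, a constant label standing for the corresponding end of $\mu$.

This colimit is sifted, so it is computed on underlying categories. Present each $\cR_m$ by a Segal space whose objects are the set of words in $L$ and $x$. Realization commutes with finite products, so the colimit of these is a Segal space, and completion does not change its mapping spaces~\cite{Rez01}. Hence the mapping spaces of $\cR$ are the realizations of those of $\cR_\bullet$.

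By Lemma~\ref{lem:strings}, the latter are sets of string diagrams. In a diagram with the stated boundary, each node consumes one connector and has at most one output. The diagram is thus a list of terms and a set of scalars, with labels $\alpha$ in place of parameters $s$. Realization turns the labels into the coordinates of the cubes.
\end{proof}

For a token $b$ and $1\le i\le p$, call a subcomplex $K\subseteq T^p(E,V)$ \textbf{$(i,b)$-saturated} if it has the following two properties. First, $b$ occurs in no term $t_j$ with $j\ne i$. Second, suppose a cell of $K$ has $b$ in a scalar $l_w(t)$ or $r_w(t)$. Then $K$ also contains the cell obtained by deleting that scalar and replacing $t_i$ by $\mu_w(t,t_i)$ or $\mu_w(t_i,t)$, respectively.

\begin{lem}\label{lem:collapse}
An $(i,b)$-saturated complex collapses onto its subcomplex where $t_i=b$.
\end{lem}
\begin{proof}
The second property matches each cell having $b$ in a scalar, called \emph{lower}, with an \emph{upper} cell of which it is a facet. The upper cells are exactly those where $b$ occurs in $t_i$ and $t_i\ne b$. So the unmatched cells are those with $t_i=b$.

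To a matched pair assign the triple $(N,N',d)$. Here $N$ counts the tokens of $t_i$ in the upper cell, $N'$ counts the tokens of the scalar containing $b$ in the lower cell, and $d$ is the dimension of the upper cell. Consider the other facets of these two cells that are themselves matched.
\begin{itemize}
\item A cut outside both $t_i$ and the scalar containing $b$ preserves $N$ and $N'$ and decreases $d$.
\item Any other cut in the lower cell decreases $N$.
\item A cut in the term $t_i$ of the upper cell decreases $N$ if $b$ remains in $t_i$. Otherwise it either gives the matched lower cell, or preserves $N$ and decreases $N'$.
\end{itemize}
Adding the pairs in lexicographic order is therefore a sequence of elementary expansions.
\end{proof}

Taking $K=T^1(E,V)$ shows that $-\ten x:\cR(A,\one)\to\cR(A\ten x,x)$ is invertible for every $A$. In other words, $\one\simeq x\hom x$ in $\cR$.

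\begin{thm}\label{thm:compare}
The functor $\ph$ induces an equivalence $\cR(A,x^{\ten p})\simeq\cD_0(\ph A,\bot^{\ten p})$ for all $A\in\cR$ and $p\ge0$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:gluing} to $\ph$, with $o=x$ and $k=jx$. The counit $\Xi x=\iota k\to\bot$ has invertible positive part. Its negative part is $\one\to k\hom k$, which is invertible because $\ph$, and hence $j$, preserves $x\hom x$. So $\Xi x\simeq\bot$.

Initiality gives a $\ast$-autonomous functor $\sigma:\cD_0\to\cG$ with $U\sigma\simeq\id$. The functors $\Xi$ and $\sigma\ph$ classify two links to $\bot$ in $\cG$, and the second is universal. Thus the first is its restriction along a morphism $\Xi L\to\sigma\Lambda$. These data form a link in the arrow category of $\cG$, that is, a monoidal transformation $u:\Xi\to\sigma\ph$, which is invertible at $x$. Moreover $Uu$ is invertible, since $U$ takes both links to universal ones.

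Now consider
\[
\cR(A,x^{\ten p})\xrightarrow{\ph}\cD_0(\ph A,\bot^{\ten p})\xrightarrow{\sigma(-)\circ u_A}\cG(\Xi A,\bot^{\ten p})\xrightarrow{U}\cD_0(\ph A,\bot^{\ten p}).
\]
The first two maps compose to $\Xi$, by naturality of $u$. The last two compose to precomposition with $Uu_A$. Both composites are invertible, so all three maps are.
\end{proof}

Put $e=\Lambda\ten\bot$, and let $\ep=\ph(l):e\to\one$ be the evaluation. Since $\one\simeq\bot^*$ and $\bot\ten\bot\simeq\Lambda^*$, we have
\[
X_n\simeq\cD_0(e^{\ten n},\one)
\qquad\text{and}\qquad
X_{n+1}\simeq\cD_0(\Lambda^{\ten n}\ten\bot^{\ten(n+2)},\bot\ten\bot).
\]
Define the \textbf{stabilization} $X_n\to X_{n+1}$ by tensoring with $\ep$.

\begin{cor}\label{cor:models}
Let $|E|=n$ and $|V|=n+p$.
\begin{enumerate}
\item For $p=0$ and $p=1$ we have $T^p(E,V)\simeq X_n$. Stabilization adds a scalar $l_w(v)$ with a new connector and a new token.
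\item For $p=2$ we have $T^2(E,V)\simeq X_{n+1}$. For a token $a$, the inclusion of the subcomplex $\{t_1=a\}=T^1(E,V\setminus a)$ is equivalent to the stabilization $X_n\to X_{n+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Lemma~\ref{lem:forests} and Theorem~\ref{thm:compare}. The inclusion in (ii) sends $f$ to $\id_\bot\ten f$. The pairing $\Lambda\ten\bot\ten\bot\to\bot$ is $\ep\ten\id_\bot$, so the transpose of $\id_\bot\ten f$ is $\ep\ten f$.
\end{proof}

\begin{eg}\label{eg:small}
A vertex of $T^0(E,V)$ is a bijection $E\to V$ with a sign, $l$ or $r$, on each connector. So the vertices are the signed $n\times n$ permutation matrices. The edges are the quarter turns in coordinate planes. Thus $X_1$ is two points and $X_2$ is two circles.
\end{eg}

\section{Inverting the Dualizing Object}\label{sec:invert}

Let $\cD$ be any small $\ast$-autonomous category, with $\Lambda$, $e$ and $\ep$ defined as above. The morphism $\ep$ is invertible exactly when $\bot$ is invertible under $\ten$. Inverting an object of a monoidal category by a telescope normally requires a symmetry hypothesis~\cite{Rob15}. For $\ep$, the symmetry we need comes for free.

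\begin{lem}\label{lem:symmetry}
The morphisms $\ep\ten\id,\ \id\ten\ep:e\ten e\to e$ are homotopic in the slice $\cD_{/\one}$.
\end{lem}
\begin{proof}
We first calculate in the homotopy category of $\cD$, with variables $f,g$ of type $\Lambda$ and $a,b,c$ of type $\bot$. Write $f(a)$ for $\ep(f,a)$. The symmetry of $\bot\ten\bot$ induces an involution $f\mapsto\bar f$ of $\Lambda$ satisfying $f(a)\,b=\bar f(b)\,a$. Three uses of this rule give
\[
f(a)\,g(b)\,c=\bar f(c)\,g(b)\,a=\bar f(c)\,\bar g(a)\,b=f(b)\,\bar g(a)\,c.
\]
Abstracting over $b$ and $c$ yields $f(a)\,g=\bar g(a)\,f$. Hence
\[
f(a)\,(g\ten b)=\bar g(a)\,(f\ten b)=f\ten(g(b)\,a)=g(b)\,(f\ten a).
\]
So the two morphisms lie in the same component of $\cD(e\ten e,e)$.

The mapping space in the slice is the fiber over $\ep\ten\ep$ of
\[
\ep\circ-:\cD(e\ten e,e)\longrightarrow\cD(e\ten e,\one).
\]
This map has a section: transpose a morphism $e\ten\Lambda\ten\bot\to\one$ to $e\ten\Lambda\to\Lambda$, and tensor with $\bot$. The section takes $\ep\ten\ep$ to $\ep\ten\id$. Thus the map is surjective on fundamental groups at $\ep\ten\id$. By the exact sequence of the fibration, our two points lie in the same component of the fiber.
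\end{proof}

The next argument adapts Kelly's construction for well-pointed endofunctors~\cite{Kel80}. The homotopy over $\one$ is needed to control base points.

\begin{thm}\label{thm:invert}
There is a universal $\ast$-autonomous functor $\gamma:\cD\to\cD'$ to a $\ast$-autonomous category in which $\bot$ is invertible, and it induces equivalences
\[
\colim_n\cD(A\ten e^{\ten n},B)\simeq\cD'(\gamma A,\gamma B).
\]
\end{thm}
\begin{proof}
Let $\gamma$ be the localization at the morphisms $A\ten\ep$. It is essentially surjective, and is the universal monoidal functor inverting $\ep$~\cite[4.1.7.4]{Lur17}. Presheaves on $\cD'$ are the \emph{local} presheaves on $\cD$, meaning those that invert these morphisms. The local reflection of $yB$ is $\cD'(\gamma-,\gamma B)$.

For a presheaf $F$, put $SF=F(-\ten e)$, and let $\theta_F:F\to SF$ be induced by $\ep$. Let $S^\infty F=\colim_n F(-\ten e^{\ten n})$, with transition maps applying $\ep$ to the last factor. We claim that $F\to S^\infty F$ is the local reflection.

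Lemma~\ref{lem:symmetry} gives $S\theta_F\simeq\theta_{SF}$. So for local $Z$, restriction along $\theta_F$ is an equivalence on maps into $Z$, with inverse $g\mapsto\theta_Z^{-1}\circ Sg$. The same therefore holds for restriction along $F\to S^\infty F$.

It remains to show that $S^\infty F(A)\to S^\infty F(A\ten e)$ is invertible. This is the colimit of the maps that apply $\ep$ to the \emph{first} factor of $e^{\ten(n+1)}$. By the lemma, they agree with the transition maps on $\pi_0$, so their colimit is bijective on $\pi_0$.

Any base point of the domain comes from some $F(A\ten e^{\ten m})$. Replacing $A$ by $A\ten e^{\ten m}$ does not change the map of colimits, so we may assume $m=0$. Then $F(A\ten-)$ is a presheaf of \emph{pointed} spaces on $\cD_{/\one}$. By the lemma again, the two families of maps agree on all homotopy groups. Hence the map of colimits is an isomorphism on those groups. This proves the claim and the displayed formula.

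By that formula, $\cD'(\gamma C,\gamma(A\hom B))\to\cD'(\gamma C\ten\gamma A,\gamma B)$ is a colimit of equivalences. So $\cD'$ and $\gamma$ are closed, and hence $\ast$-autonomous. A monoidal functor out of $\cD'$ is closed exactly when its composite with $\gamma$ is closed. This gives the universal property.
\end{proof}

The space $\Omega^\infty\Sph$ is a monoidal category in which all objects and morphisms are invertible. It is $\ast$-autonomous, with $\bot$ the point representing $1\in\pi_0\Sph$. Let $\chi:\cD_0\to\Omega^\infty\Sph$ be the unique $\ast$-autonomous functor. We call the integer $[\chi A]\in\pi_0\Sph$ the \textbf{degree} of $A$.

\begin{cor}\label{cor:stable}
For $A,B\in\cD_0$, the functor $\chi$ identifies $\colim_n\cD_0(A\ten e^{\ten n},B)$ with the space of paths from $\chi A$ to $\chi B$. This is empty if the degrees differ, and is equivalent to $\Omega^{\infty+1}\Sph$ otherwise. In particular,
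\[
\colim_n X_n\simeq\Omega^{\infty+1}\Sph.
\]
\end{cor}
\begin{proof}
A monoidal functor out of $\Omega^\infty\Sph$ is a map from $\Sph$ to the Picard spectrum of the target, that is, an invertible object. Such a functor is automatically closed. So $\Omega^\infty\Sph$ is initial among $\ast$-autonomous categories with invertible $\bot$. By Theorem~\ref{thm:invert}, so is $\cD_0'$.
\end{proof}

\section{Stability}\label{sec:stability}

A map is \textbf{$c$-connected} if all its homotopy fibers are $(c-1)$-connected. A space is $(-1)$-connected if it is nonempty, and lower connectivities impose no condition. We will use two cancellation rules. If $gf$ is $c$-connected, then $f$ is $c$-connected provided $g$ is $(c+1)$-connected, and $g$ is $c$-connected provided $f$ is $(c-1)$-connected. We also need the following standard estimates.

\begin{lem}\label{lem:conn}
\leavevmode
\begin{enumerate}
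\item Suppose a map $Y\to Y'$ is built in finitely many stages from $\emptyset\to\emptyset$. Each stage attaches $D^k\times W$ and $D^k\times W'$ along $\partial D^k\times W$ and $\partial D^k\times W'$, and extends the map by a $D^k$-indexed family of $(c-k)$-connected maps $W\to W'$. Then $Y\to Y'$ is $c$-connected.
\item Let $K$ be the union of a nonempty finite family of subcomplexes $K_i$, and put $K_S=\bigcap_{i\in S}K_i$. If $K_S$ is $(c+1-|S|)$-connected for all nonempty $S$, then $K$ is $c$-connected.
\item For such a union, fix $i$. If $K_{S\cup i}\to K_S$ is $(c+1-|S|)$-connected for all nonempty $S$ not containing $i$, then $K_i\to K$ is $c$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), each new map is a cobase change of the previous one, followed by a cobase change of the pushout-product of $\partial D^k\to D^k$ with $W\to W'$. That pushout-product can be built from cells of dimension greater than $c$.

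Up to homotopy, a union $K$ is built from the pieces $\Delta^{|S|-1}\times K_S$. For (ii), apply (i) to its projection onto the simplex on the index set. For (iii), let $K'$ be the union of the other subcomplexes, apply (i) to $K_i\cap K'\to K'$, and take a cobase change.
\end{proof}

The proof of the next theorem is guided by the fibration $O(n)\to O(n+1)\to S^n$. The role of the sphere is played by the pairs of disjoint nonempty sets of tokens. The main work is to show that the spaces lying over these pairs are close enough to $X_n$.

\begin{thm}\label{thm:stability}
The stabilization $X_n\to X_{n+1}$ is $(n-1)$-connected.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being vacuous. The inductive hypothesis has the following consequence.
\begin{quote}
$(\dagger)$ Let $p\in\{0,1\}$ and $|E|\le n$. A map $T^p(E',V')\to T^p(E,V)$ that adds a fixed set of scalars is $(|E'|-1)$-connected.
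\end{quote}
Indeed, moving the parameters of the added scalars to $0$ deforms the map into one that adds only scalars $l_w(v)$ and $r_w(v)$ with $v$ a token. Up to flips, this is an iterated stabilization, by Corollary~\ref{cor:models}(i).

\medskip\noindent\emph{Step 1: an auxiliary complex.}
Fix a nonempty set $C$ of tokens. For a set $J$ of further tokens and a set $E$ of connectors, define a complex $Z(E,J)$ as follows. A point is a set of scalars, each containing a token of $C$. Every element of $C$ must occur exactly once, and every element of $E\cup J$ at most once. Faces are formed by cutting as before, and then discarding the scalars that contain no token of $C$.

A scalar has as many connectors as tokens. So a cell that uses $g$ tokens of $J$ uses $|C|+g$ connectors. It has at most $|C|$ scalars, and hence \emph{its dimension is at least $g$}.

Write $|E|=|C|+h$ and $|J|=j$, and suppose $|E|\le n$. We claim that
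\begin{equation}\label{eq:Z}
Z(E,J)\text{ is }(\min(h,j)-1)\text{-connected.}
\end{equation}
There is nothing to prove if $h<0$.

Suppose $h=j$, and put $P=T^0(E,C\cup J)$. Let $z:P\to Z(E,J)$ retain only the scalars that meet $C$. Over an open cell using $g$ tokens of $J$, the space $P$ is the product of that cell with a complex $W=T^0(E',J')$, where $|E'|=j-g$. The map $W\to P$ is $(j-g-1)$-connected by $(\dagger)$. By Lemma~\ref{lem:conn}(i), the map
\[
(\id,z):P\longrightarrow P\times Z(E,J)
\]
is therefore $(j-1)$-connected. It is a section of the projection, and $P$ is nonempty. Taking fibers over a point of $P$ shows that $Z(E,J)$ is $(j-1)$-connected.

The remaining cases follow by induction on $|E|+|J|$. If $h>j$, every cell omits a connector, so the subcomplexes $Z(E\setminus w,J)$ cover $Z(E,J)$. Their $i$-fold intersections are $(\min(h-i,j)-1)$-connected, hence $(j-i)$-connected, and Lemma~\ref{lem:conn}(ii) applies. If $0\le h<j$, every cell omits a token of $J$. We then use the cover by the $Z(E,J\setminus v)$, whose $i$-fold intersections are $(h-i)$-connected. This proves~\eqref{eq:Z}.

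\medskip\noindent\emph{Step 2: separating two sets of tokens.}
Now fix $|E|=n$ and $|V|=n+2$. For disjoint $A,B\subseteq V$ with $A$ nonempty, let $Y(A,B)\subseteq T^2(E,V)$ be defined by three conditions:
\begin{itemize}
\item no token of $A$ occurs in $t_2$;
\item no token of $B$ occurs in $t_1$;
\item no scalar contains tokens of both $A$ and $B$.
\end{itemize}
Cuts preserve these conditions, so $Y(A,B)$ is a subcomplex. It is $(1,a)$-saturated for $a\in A$ and $(2,b)$-saturated for $b\in B$. Put $P_b=\{t_2=b\}=T^1(E,V\setminus b)$. By Lemma~\ref{lem:collapse}, the inclusion $P_b\to Y(A,b)$ is an equivalence whenever $b\notin A$. We claim that for $b\in B$,
\begin{equation}\label{eq:Y}
Y(A,B)\to Y(A,b)\text{ is }(n+2-|A|-|B|)\text{-connected.}
\end{equation}
This is trivial if $B=\{b\}$. If $A=\{a\}$, both sides collapse onto $\{t_1=a\}$. So assume $|A|,|B|\ge2$. Put $C=B\setminus b$ and $J=V\setminus(A\cup B)$. Then $j=|J|$ is the connectivity required.

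By Lemma~\ref{lem:collapse}, our map is equivalent to the inclusion of $Y'=Y(A,B)\cap P_b$ in $P_b$. At a point of $Y'$, every token of $C$ lies in a scalar, and such a scalar contains only tokens of $C\cup J$. Retaining these scalars defines a map $Y'\to Z(E,J)$.

Over an open cell using $g$ tokens of $J$, the remaining data are unconstrained. They form a complex $W=T^1(E',V')$, where $V'$ consists of $A$ and the unused tokens of $J$. Thus
\[
|E'|=|A|+j-g-1\ \ge\ j-g+1,
\]
and $W\to P_b$ is $(j-g)$-connected by $(\dagger)$. By Lemma~\ref{lem:conn}(i), the map $Y'\to P_b\times Z(E,J)$ is $j$-connected. Here $h=n-|C|=j+|A|-1\ge j$, so $Z(E,J)$ is $(j-1)$-connected by~\eqref{eq:Z}. The projection to $P_b$ is therefore $j$-connected too. This proves~\eqref{eq:Y}.

\medskip\noindent\emph{Step 3: assembling the pieces.}
Fix a nonempty $A$ and a token $b\notin A$. The term $t_2$ always contains a token, so $Y(A,\emptyset)$ is covered by the $Y(A,b')$ with $b'\notin A$. The intersections of this cover are the $Y(A,B)$.

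Let $B$ be nonempty and disjoint from $A\cup b$, and choose $b'\in B$. Apply~\eqref{eq:Y} to the maps from $Y(A,B\cup b)$ and $Y(A,B)$ into $Y(A,b')$. By cancellation, $Y(A,B\cup b)\to Y(A,B)$ is $(n+1-|A|-|B|)$-connected. Lemma~\ref{lem:conn}(iii) now shows that
\begin{equation}\label{eq:K}
P_b\simeq Y(A,b)\to Y(A,\emptyset)\text{ is }(n-|A|)\text{-connected.}
\end{equation}

Similarly, $t_1$ always contains a token. So $T^2(E,V)$ is covered by the $Y(a,\emptyset)$, with intersections $Y(A,\emptyset)$. Fix $a$, and let $A$ be nonempty with $a\notin A$. We claim that
\[
Y(A\cup a,\emptyset)\to Y(A,\emptyset)\text{ is }(n-|A|)\text{-connected.}
\]
If $A\cup a=V$, then $n-|A|=-1$ and there is no condition. Otherwise choose $b\notin A\cup a$. By~\eqref{eq:K}, the map from $P_b$ to the domain is $(n-|A|-1)$-connected, and the map from $P_b$ to the codomain is $(n-|A|)$-connected. The claim follows by cancellation.

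By Lemma~\ref{lem:conn}(iii), the inclusion $Y(a,\emptyset)\to T^2(E,V)$ is $(n-1)$-connected. Finally, $Y(a,\emptyset)$ collapses onto $\{t_1=a\}$. So this inclusion is the stabilization $X_n\to X_{n+1}$, by Corollary~\ref{cor:models}(ii).
\end{proof}

\section{The Stable Stems}\label{sec:stems}

\begin{thm}\label{thm:main}
For $n\ge1$, the space of proofs $X_n$ is equivalent to a finite complex of dimension $n-1$, and the map
\[
\chi:X_n\longrightarrow\Omega^{\infty+1}\Sph
\]
is $(n-1)$-connected. Thus, at every base point, $\pi_i(X_n)\to\pi^s_{i+1}$ is bijective for $0\le i\le n-2$ and surjective for $i=n-1$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:models}, $X_n\simeq T^0(E,V)$ with $|E|=|V|=n$. The dimension of a cell is $n$ minus its number of scalars, so the top dimension is $n-1$. By Theorem~\ref{thm:stability}, the map $X_n\to\colim_m X_m$ is $(n-1)$-connected. Corollary~\ref{cor:stable} identifies this map with $\chi$.
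\end{proof}

\begin{cor}
Let $\cC$ be any small closed category. For every $k\ge2$, the group $\pi_k^s$ is a retract of $\pi_{k-1}$ of a mapping space in the envelope of $\cC$. In particular, the envelope is not an $m$-category for any finite $m$.
\end{cor}
\begin{proof}
The envelope has $\cD_0$ as a retract, and $\pi_{k-1}(X_{k+1})\cong\pi^s_k$. By~\cite{Ser51}, $\pi^s_{2p-3}\ne0$ for every prime $p$.
\end{proof}

\begin{rmk}
The range in Theorem~\ref{thm:main} is optimal for all $n\ge2$. Suppose $\chi$ were $n$-connected. Since the positive stems are finite and $X_n$ has dimension $n-1$, the space $X_n$ would have the rational homology of two points. But permutations and flips of the connectors act freely on the cells of $T^0(E,V)$. Its Euler characteristic is therefore divisible by $2^n n!$, and so is not $2$.
\end{rmk}

\begin{eg}
The case $n=3$ can be checked by hand. The quotient of $T^0(E,V)$ by this action has one vertex, three edges and three squares. Its fundamental group is
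\[
\langle\, a,b,c\mid bab^{-1}=c^{-1},\ cbc^{-1}=a^{-1},\ aca^{-1}=b^{-1}\,\rangle.
\]
Eliminating $c$ gives the relations $aba=bab$ and $b^4=(ab)^3$, which present the binary octahedral group of order $48$. By Example~\ref{eg:small}, the monodromy of the covering has as its image the rotation group of the cube, of order $24$. So $X_3$ has two components, each with fundamental group $\mathbb Z/2$, in agreement with $\pi_1^s$ and $\pi_2^s$.
\end{eg}

\begin{rmk}
These classes occur in familiar models. Finite spectra form a $\ast$-autonomous category with $\bot=S^1$. The corresponding map from $\Sph$ to the Picard spectrum of $\Sph$ factors through real $K$-theory and the $J$-homomorphism. It therefore takes $\eta^2$ to the Hopf map $\eta$, regarded as a loop of automorphisms of $\Sph$. Hence each circle of $X_2$ is interpreted in spectra as $\eta$. In particular, this interpretation of linear logic does not factor through the ordinary category of proofs modulo equality.
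\end{rmk}

\end{document}
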